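# Path-by-path uniqueness for fractional noise from one second-moment estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amine, Mansouri and Proske proved that an ODE with bounded integrable drift, perturbed by a fractional Brownian path with Hurst index $H<1/(2d+4)$, almost surely has exactly one solution for every initial point. We give a short proof, valid for $H<1/(d+3)$. Its only probabilistic estimate is a second moment, computed from the characteristic function of one increment. Its analytic core is a Gronwall inequality proved by Plancherel and Cauchy–Schwarz. The same inequality gives their theorem on the transport equation.

## 1. Introduction

Let $B$ be a $d$-dimensional fractional Brownian motion on $[0,T]$ with Hurst index $H$. We use only that its paths are continuous, that $B_0=0$, and that

$$
\big|\mathbb E\, e^{i\xi\cdot(B_t-B_s)}\big|\le e^{-c|\xi|^2|t-s|^{2H}} \tag{1}
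$$

for some $c>0$. Let $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ be bounded, Borel and square integrable.

**Theorem 1.** *Let $H<1/(d+3)$. There is an event $\Omega^*$ of probability one such that, for every $\omega\in\Omega^*$ and every $x\in\mathbb R^d$, the equation*

$$
X_t=x+\int_0^t b(s,X_s)\,ds+B_t(\omega),\qquad 0\le t\le T, \tag{2}
$$

*has exactly one continuous solution.*

**Theorem 2.** *Let $k\ge1$ be an integer and let $H<1/(d+2k+1)$. Almost surely, for every $u_0\in C_b^k(\mathbb R^d)$ there is exactly one $u\in C([0,T]\times\mathbb R^d)\cap W^{1,1}_{\rm loc}$ with*

$$
\partial_tu+b(t,x+B_t)\cdot\nabla u=0\quad\text{a.e.},\qquad u(0,\cdot)=u_0. \tag{3}
$$

*This solution is Lipschitz in $(t,x)$, and $u(t,\cdot)\in W^{k,\infty}(\mathbb R^d)$ for every $t$.*

These statements contain both main results of Amine, Mansouri and Proske [1]. Their drifts lie in $L^1(\mathbb R^d;L^\infty[0,T])\cap L^\infty$, and hence in $L^2\cap L^\infty$. (Remark 2 shows that the choice of representative is immaterial.)

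- Their main theorem [1, Theorems 1.1 and 2.2] is Theorem 1 under the stronger assumption $H<\frac1{2(d+2)}$.
- Their transport theorem [1, Theorems 1.2 and 3.6] assumes $k\ge2$ and $H<\frac1{2(d+2k-1)}$. It gives existence and uniqueness in $W^{1,p}_{\rm loc}$ for $p>d$, with $u(t,\cdot)\in\bigcap_{p<\infty}W^{k,p}_{\rm loc}$.

### Known results

Path-by-path uniqueness was discovered by Davie [7] for Brownian motion. There are two established routes to results like Theorem 1.

*The flow route* is due to Shaposhnikov [14]. One constructs an almost Lipschitz stochastic flow and then compares an arbitrary solution with it. In [1] the flow is obtained from Malliavin calculus, Girsanov's theorem and estimates of iterated integrals. Galeati and Gerencsér [9] use stochastic sewing to treat drifts in $L^q_tC^\alpha_x$ with $q\in(1,2]$ and $\alpha>1-1/(q'H)$. Butkovsky, Lê and Matsuda [5, Theorem 2.1], following [2], treat (2) as a Lebesgue integral equation for a large class of $L^q_tL^p_x$ drifts. Their theorem includes all bounded drifts for all $H<1/2$. Its proof uses stochastic sewing, Girsanov's theorem, the John–Nirenberg inequality and rough paths.

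*The averaging route* is due to Catellier and Gubinelli [6]. It was developed by Galeati and Gubinelli [10] and by Harang and Perkowski [11]. For bounded drifts it gives a flow when $H<1/4$. This is the simplest earlier route that I know. To reach Theorem 1 it takes four steps:

1. Bound high moments of $\int_s^tb(r,x+B_r)\,dr$, using local nondeterminism with martingale methods or stochastic sewing.
2. Deduce space-time Hölder regularity by a Kolmogorov-type argument.
3. Construct nonlinear Young integrals by sewing, and solve the corresponding equations.
4. Show that every Lebesgue solution of (2) is a Young solution. For discontinuous $b$ this needs a separate argument; see [2, Section 4].

### What is new

The contribution is the proof. For fractional Brownian motion, Theorem 1 is known in a wider range of $H$ by [5].

We measure functions of time in a single Hilbert norm, that of $W^{-\beta,2}(\mathbb R)$ with $\beta<1/2$. Its square has an expectation that can be bounded directly from (1). This replaces steps 1 and 2. The same norm controls linear ODEs, which replaces step 3. We never change the notion of solution, and discontinuous drifts are handled by closure under pointwise limits.

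Thus the proof uses no conditioning, local nondeterminism, change of measure, moments above the second, chaining, sewing or Young integration. It also needs no previous construction of a solution or a flow. Since only (1) is used, it applies to non-Gaussian noises as well.

Several ideas are borrowed. Linearising the difference of two solutions is the scheme of [13, 9, 5], where the linear equation is treated as a Young equation. Lemma 1 is a Sobolev substitute for that linear theory. Its proof is a Hilbert–Schmidt bound of a kind familiar for operators with rough potentials; see for example [12]. Second-moment Fourier computations go back to Berman's work on local times [4]; see also [11]. Lemma 3(b) plays the role of Davie's approximation argument [7], and is proved in the way Krylov-type estimates are usually extended to Borel functions.

Besides basic Fourier analysis, measure theory and smooth ODE theory, we use three textbook facts. The third is needed only for Theorem 2.

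**(A)** A linear operator with norm at most $A_0$ on $L^2(\mathbb R)$ and at most $A_1$ on $W^{1,2}(\mathbb R)$ has norm at most $CA_0^{1-\beta}A_1^\beta$ on $W^{\beta,2}(\mathbb R)$, for $0<\beta<1$ [3, Chapter 6].

**(B)** If a class of functions on a metric space contains the bounded continuous functions and is closed under bounded pointwise limits of sequences, then it contains all bounded Borel functions [8, Chapter 3, Proposition 4.2].

**(C)** Composition with a bi-Lipschitz change of variables preserves $W^{1,1}_{\rm loc}$, and the chain rule holds almost everywhere [15, Theorem 2.2.2].

## 2. Three lemmas

Fix $k\ge1$ with $H<1/(d+2k+1)$. For Theorem 1, take $k=1$. We can then fix $\beta\in(0,\frac12)$ such that

$$
\beta/H-\beta-k>d/2. \tag{4}
$$

Write $\langle a\rangle=1+|a|$. A scalar, vector or matrix function $h\in L^2(0,T)$ is extended by zero to $\mathbb R$, and we set

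$$
\hat h(\tau)=\int_{\mathbb R}e^{-i\tau t}h(t)\,dt,\qquad 
\|h\|_*^2=\int_{\mathbb R}\langle\tau\rangle^{-2\beta}|\hat h(\tau)|^2\,d\tau .
$$

This is the norm of $W^{-\beta,2}(\mathbb R)$, the dual of $W^{\beta,2}(\mathbb R)$. Clearly $\|h\|_*\lesssim\|h\|_2$.

Fix $L\ge\sup|b|$. Let $\Lambda$ be the convex set of all $L$-Lipschitz paths $\theta:[0,T]\to\mathbb R^d$, with arbitrary starting point. For a function $g$ on $[0,T]\times\mathbb R^d$, put

$$
g[\theta](t)=g(t,B_t+\theta_t).
$$

Then $X$ solves (2) if and only if $\theta=X-B$ satisfies

$$
\theta\in\Lambda,\qquad \theta_0=x,\qquad \dot\theta=b[\theta]\ \text{ a.e.} \tag{5}
$$

Constants implicit in $\lesssim$ are deterministic and depend only on $c,H,T,k,\beta,L$ and the dimensions. Derivatives $\partial^\alpha$ and $\nabla$ are spatial.

### A Gronwall inequality

**Lemma 1.** *Let $m:[0,T]\to\mathbb R^{N\times N}$ and $r:[0,T]\to\mathbb R^N$ be bounded and measurable, with $\|m\|_*\le M$. If $y$ is Lipschitz and $\dot y=my+r$ a.e., then*

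$$
\|y\|_\infty\le K\big(|y_0|+\|r\|_*\big),
$$

*where $K$ depends only on $M,N,\beta,T$.*

*Proof.* We may assume $r=0$. Indeed, if $\varepsilon=\|r\|_*>0$, then $(y,\varepsilon)$ solves the homogeneous system with matrix $\begin{pmatrix}m&r/\varepsilon\\0&0\end{pmatrix}$, whose $\|\cdot\|_*$-norm is at most $M+1$.

Extend $y$ continuously by constants outside $[0,T]$. For $\lambda\ge1$, the function $z(t)=e^{-\lambda|t|}y_t$ belongs to $W^{1,2}(\mathbb R)$ and satisfies

$$
\dot z+\lambda z=mz+f,\qquad f(t)=2\lambda e^{\lambda t}\mathbf 1_{t<0}\,y_0,\qquad \|f\|_2^2=2\lambda|y_0|^2 .
$$

Put $w(\tau)=\lambda+|\tau|$ and $Z=\|w^{1-\beta}\hat z\|_2<\infty$. Taking Fourier transforms gives

$$
w|\hat z|\lesssim|\hat m|*|\hat z|+|\hat f|.
$$

By Cauchy–Schwarz,

$$
\big(|\hat m|*|\hat z|\big)(\tau)^2\le Z^2\int|\hat m(\rho)|^2\,w(\tau-\rho)^{2\beta-2}\,d\rho .
$$

Squaring the first inequality and integrating against $w^{-2\beta}\le1$, we obtain

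$$
Z^2\lesssim Z^2\int|\hat m(\rho)|^2J(\rho)\,d\rho+\lambda|y_0|^2,\qquad 
J(\rho)=\int w(\tau)^{-2\beta}w(\tau-\rho)^{2\beta-2}\,d\tau .
$$

Let $w_+$ and $w_-$ be the larger and the smaller of $w(\tau)$ and $w(\tau-\rho)$. Since $2\beta<2-2\beta$, the integrand of $J$ is at most $w_+^{-2\beta}w_-^{2\beta-2}$. Also $w_+\ge\langle\rho\rangle/2$. Hence

$$
J(\rho)\lesssim\langle\rho\rangle^{-2\beta}\int w^{2\beta-2}\,d\tau\lesssim\langle\rho\rangle^{-2\beta}\lambda^{2\beta-1}.
$$

Therefore

$$
Z^2\le C\lambda^{2\beta-1}M^2Z^2+C\lambda|y_0|^2,
$$

with $C$ independent of $\lambda$. As $\beta<\frac12$, we can choose $\lambda$ so that $C\lambda^{2\beta-1}M^2\le\frac12$. Since $w^{\beta-1}\in L^2$, it follows that

$$
e^{-\lambda T}\|y\|_\infty\le\|z\|_\infty\le\|\hat z\|_1\lesssim Z\lesssim\sqrt\lambda\,|y_0|. \qquad\square
$$

### The second-moment estimate

For $g\in L^2([0,T]\times\mathbb R^d)$, let $\mathcal Fg(t,\xi)$ be its Fourier transform in $x$. Define

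$$
g_\xi(t)=\mathcal Fg(t,\xi)\,e^{i\xi\cdot B_t},\qquad 
Q(g)=\int_{\mathbb R^d}\langle\xi\rangle^{k+\beta}\,\|g_\xi\|_*\,d\xi .
$$

The random variable $Q(g)\in[0,\infty]$ is subadditive in $g$.

**Lemma 2.** $\ \mathbb E\,Q(g)\lesssim\|g\|_2$.

*Proof.* Fix $\xi$ such that $a=|\mathcal Fg(\cdot,\xi)|$ lies in $L^2(0,T)$, and put $R=\langle\xi\rangle^{1/H}$. By (1) and $2a(s)a(t)\le a(s)^2+a(t)^2$, for every $\tau$,

$$
\mathbb E|\widehat{g_\xi}(\tau)|^2
\le\int_0^T\!\!\int_0^T a(s)a(t)\,e^{-c|\xi|^2|t-s|^{2H}}ds\,dt
\le\|a\|_2^2\int_{-T}^Te^{-c|\xi|^2|s|^{2H}}ds
\lesssim\frac{\|a\|_2^2}{R}.
$$

Use this bound for $|\tau|\le R$. For $|\tau|>R$, use Plancherel's identity $\|\widehat{g_\xi}\|_2^2=2\pi\|a\|_2^2$. This gives

$$
\mathbb E\|g_\xi\|_*^2\lesssim\big(R^{1-2\beta}R^{-1}+R^{-2\beta}\big)\|a\|_2^2=2\langle\xi\rangle^{-2\beta/H}\|a\|_2^2 .
$$

By Cauchy–Schwarz, (4) and Plancherel,

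$$
\mathbb E\,Q(g)\lesssim\int\langle\xi\rangle^{k+\beta-\beta/H}\,\|\mathcal Fg(\cdot,\xi)\|_2\,d\xi\lesssim\|g\|_2. \qquad\square
$$

### All Lipschitz paths at once

**Lemma 3.** *There is a deterministic constant $C_0$ with the following properties.*

*(a) If $g$ is the restriction of a function in $C_c^\infty(\mathbb R^{1+d})$ and $|\alpha|\le k$, then for every $\omega$,*

$$
\sup_{\theta\in\Lambda}\|(\partial^\alpha g)[\theta]\|_*\le C_0\,Q(g).
$$

*(b) If $g$ is bounded, Borel and square integrable, then almost surely*

$$
\sup_{\theta\in\Lambda}\|g[\theta]\|_*\le C_0\,Q(g).
$$

*Proof.* It suffices to treat scalar $g$.

(a) Extend $\theta$ continuously by constants. Multiplication by $e^{\pm i\xi\cdot\theta}$ has norm $1$ on $L^2(\mathbb R)$. By the product rule, it has norm $\lesssim\langle\xi\rangle$ on $W^{1,2}(\mathbb R)$. Fact (A) and duality give

$$
\|e^{i\xi\cdot\theta}h\|_*\lesssim\langle\xi\rangle^\beta\|h\|_* .
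$$

Now apply Minkowski's inequality to the Fourier inversion formula

$$
(\partial^\alpha g)[\theta]=(2\pi)^{-d}\int(i\xi)^\alpha\,e^{i\xi\cdot\theta}g_\xi\,d\xi .
$$

(b) Call $g$ *good* if it satisfies the assertion with the constant from (a). Suppose that good functions $g_n$ converge to $g$ at every point and are dominated by one bounded, square integrable function. We claim that $g$ is good.

Since $\|g_n-g\|_2\to0$, Lemma 2 gives a subsequence along which $Q(g_n-g)\to0$ almost surely. For every $\omega$ and every $\theta$, dominated convergence gives $g_n[\theta]\to g[\theta]$ in $L^2(0,T)$. So almost surely, simultaneously for all $\theta\in\Lambda$, we have along this subsequence

$$
\|g[\theta]\|_*=\lim_n\|g_n[\theta]\|_*\le C_0\lim_n\big(Q(g)+Q(g_n-g)\big)=C_0\,Q(g).
$$

This proves the claim.

Fix $\chi\in C_c^\infty(\mathbb R^{1+d})$, and consider the bounded Borel functions $h$ for which $\chi h$ is good. By (a), this class contains $C_c^\infty$. By the claim, it is closed under bounded pointwise limits. It therefore contains the bounded continuous functions, and by (B) all bounded Borel functions. Finally, take $h=g$, let $\chi\to1$ pointwise with $0\le\chi\le1$, and apply the claim once more. $\square$

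## 3. Proof of Theorem 1

**The event $\Omega^*$.** By truncation and mollification, choose $b_n\in C_c^\infty(\mathbb R^{1+d};\mathbb R^d)$ with $|b_n|\le L$ and $\|b-b_n\|_2\le2^{-n}$. By Lemma 2, almost surely

$$
Q(b)+\sum_nQ(b-b_n)<\infty.
$$

Apply Lemma 3(a) to each $b_n$ and Lemma 3(b) to each $b-b_n$. We obtain an event $\Omega^*$ of probability one on which

$$
\sup_n\ \max_{|\alpha|\le k}\ \sup_{\theta\in\Lambda}\|(\partial^\alpha b_n)[\theta]\|_*<\infty,
\qquad
\varepsilon_n:=\sup_{\theta\in\Lambda}\|(b-b_n)[\theta]\|_*\longrightarrow0. \tag{6}
$$

This event does not involve an initial point. Fix $\omega\in\Omega^*$. The rest of the argument is deterministic.

**Stability.** Let $\psi^n(x)\in\Lambda$ be the classical solution of $\dot\eta=b_n[\eta]$, $\eta_0=x$. For any $\theta\in\Lambda$, the difference $y=\theta-\psi^n(x)$ satisfies

$$
\dot y=my+\big(\dot\theta-b_n[\theta]\big),\qquad 
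m=\int_0^1(\nabla b_n)\big[s\theta+(1-s)\psi^n(x)\big]\,ds .
$$

Since $\Lambda$ is convex, (6) bounds $\|m\|_*$ independently of $n$, $x$ and $\theta$. Lemma 1 gives a constant $K=K(\omega)$ such that

$$
\|\theta-\psi^n(x)\|_\infty\le K\big(|\theta_0-x|+\|\dot\theta-b_n[\theta]\|_*\big) \tag{7}
$$

for all $n$, all $x$ and all $\theta\in\Lambda$.

**Uniqueness.** If $\theta$ satisfies (5), then (7) gives $\|\theta-\psi^n(x)\|_\infty\le K\varepsilon_n\to0$. So every solution equals $\lim_n\psi^n(x)$.

**Existence.** Taking $\theta=\psi^j(x)$ in (7) gives

$$
\|\psi^j(x)-\psi^n(x)\|_\infty\le K(\varepsilon_j+\varepsilon_n).
$$

Thus $\psi^n_t(x)$ converges, uniformly in $(t,x)$, to a limit $\psi_t(x)$. It satisfies $\psi(x)\in\Lambda$ and $\psi_0(x)=x$. Omitting $x$ from the notation, we have for all $n$ and $j$

$$
\|b_n[\psi^n]-b[\psi]\|_*\le\varepsilon_n+2\varepsilon_j+\|b_j[\psi^n]-b_j[\psi]\|_* .
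$$

Let $n\to\infty$, using that $b_j$ is Lipschitz, and then let $j\to\infty$. We find that $\dot\psi^n=b_n[\psi^n]\to b[\psi]$ in $\|\cdot\|_*$, and hence in distributions on $(0,T)$. Therefore $\dot\psi=b[\psi]$ a.e., and $\psi(x)$ satisfies (5). $\square$

## 4. Proof of Theorem 2

Keep $\omega\in\Omega^*$ and the notation of Section 3.

**Derivatives of the inverse flow.** The field $b_n(t,x+B_t)$ and all its spatial derivatives are bounded and continuous. So $\psi^n_t$ is a smooth diffeomorphism of $\mathbb R^d$. Let $\phi^n_t$ be its inverse. Each component $v$ of $\phi^n$ is a classical solution of

$$
\partial_tv+b_n(t,x+B_t)\cdot\nabla v=0, \tag{8}
$$

and $v(0,\cdot)$ is a coordinate function.

For $1\le|\alpha|\le k$, put $y_\alpha(t)=(\partial^\alpha v)(t,\psi^n_t(x))$. Applying $\partial^\alpha$ to (8) gives

$$
\dot y_\alpha=-\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma\sum_{i=1}^d(\partial^\gamma b_n^i)[\psi^n(x)]\;y_{\alpha-\gamma+e_i}.
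$$

Since $1\le|\alpha-\gamma+e_i|\le k$, this is a closed linear system. Its initial vector has length one. By (6), its matrix is bounded in $\|\cdot\|_*$, uniformly in $n$ and $x$. Lemma 1 yields

$$
\sup_{n,t}\ \max_{1\le|\alpha|\le k}\|\partial^\alpha\phi^n_t\|_\infty<\infty. \tag{9}
$$

**A bi-Lipschitz change of variables.** On $[0,T]\times\mathbb R^d$, define the mutually inverse maps

$$
\Psi^n(t,x)=(t,\psi^n_t(x)),\qquad \Phi^n(t,x)=(t,\phi^n_t(x)).
$$

The maps $\Psi^n$ are uniformly Lipschitz, by $|b_n|\le L$ and by (7) with $\theta=\psi^n(x')$. The maps $\Phi^n$ are uniformly Lipschitz by (8) and (9). Hence

$$
\|\Phi^n-\Phi^j\|_\infty=\|\Phi^n\circ\Psi^j-\Phi^n\circ\Psi^n\|_\infty\le C(\omega)\|\Psi^j-\Psi^n\|_\infty .
$$

Both sequences therefore converge uniformly. Their limits $\Psi(t,x)=(t,\psi_t(x))$ and $\Phi(t,x)=(t,\phi_t(x))$ are mutually inverse Lipschitz maps. In particular, both preserve null sets.

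**Existence and uniqueness.** Let $u$ be continuous and in $W^{1,1}_{\rm loc}$. By (C) and (5), $u\circ\Psi\in W^{1,1}_{\rm loc}$ and

$$
\partial_t(u\circ\Psi)=\big(\partial_tu+b(t,x+B_t)\cdot\nabla u\big)\circ\Psi\quad\text{a.e.}
$$

So $u$ satisfies (3) if and only if $u(t,\psi_t(x))=u_0(x)$ for all $(t,x)$. Equivalently,

$$
u(t,x)=u_0(\phi_t(x)).
$$

This formula defines a Lipschitz function, which proves both existence and uniqueness.

**Regularity.** By (9) and the chain rule, the functions $u_0\circ\phi^n_t$ are bounded in $C^k_b$. They converge uniformly to $u(t,\cdot)$. Hence $u(t,\cdot)\in W^{k,\infty}$. $\square$

## 5. Remarks

**1. Strong solution and flow.** Each $\psi^n_t(x)$ is a measurable function of $B|_{[0,t]}$. Thus $X^x_t=\psi_t(x)+B_t$ is adapted to the completed filtration of $B$, and is a strong solution. Section 4 with $k=1$ shows that $x\mapsto X^x_t$ is a bi-Lipschitz homeomorphism throughout the range of Theorem 1.

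**2. Representatives of the drift.** Suppose that $\tilde b=b$ outside a Borel null set $S\subset[0,T]\times\mathbb R^d$. We allow $\tilde b$ to be unbounded on $S$. Since $Q(\mathbf 1_S)=0$, Lemma 3(b), applied for each integer $L$, shows that almost surely $\mathbf 1_S[\theta]=0$ a.e. for every Lipschitz path $\theta$. An absolutely continuous path agrees with a Lipschitz path outside a set of arbitrarily small measure. Hence $\tilde b[\theta]=b[\theta]$ a.e. for every absolutely continuous $\theta$. So almost surely the two drifts give the same solutions of (2) for all $x$.

**3. Integrability is unnecessary in Theorem 1.** For bounded Borel $b$, apply the theorem to $b\,\mathbf 1_{|x|\le R}$ for every $R\in\mathbb N$ and intersect the resulting events. When $R>|x|+LT+\|B(\omega)\|_\infty$, the truncated and original equations have the same solutions from $x$.

**4. Other noises.** Both theorems hold for every continuous process that starts at $0$ and satisfies (1). One example is the process $\sum_n\lambda_nB^{H_n}$ of [1, Section 4], where the summands are independent, $H_n\downarrow0$, and infinitely many $\lambda_n$ are nonzero. It satisfies (1) with $H=H_n$ and $c=\lambda_n^2/2$ whenever $\lambda_n\ne0$. Theorem 2 then applies for every $k$, so $u(t,\cdot)$ is smooth when $u_0\in C_b^\infty$.
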